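\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ra}{\longrightarrow}

\title[Dimension and isomorphisms with small bound]{Dimension and measure type under isomorphisms with small bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
If two spaces $C(K)$ and $C(L)$ are at Banach--Mazur distance less than $2$, then $K$ and $L$ are homeomorphic. If two $\sigma$-finite $L_1$-spaces are at distance less than $2$, then they are isometric. We study two questions about larger distances:

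1. Can the dimension of $K$ change as soon as the distance exceeds $2$?

2. Is $2$ the best constant for $L_1$-spaces?

Both answers are negative. The covering dimension of a compact space and the isometric type of a $\sigma$-finite $L_1$-space are preserved at every distance less than $3+2\sqrt2$, while both can change at distance at most $9$. In particular, the distance between $C[0,1]$ and the space of continuous functions on the Cantor set is at least $3+2\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

An isometry between two function spaces usually identifies the spaces on which the functions are defined, whereas an isomorphism may retain almost nothing of them. For each property of the underlying space one can therefore ask how much distortion is needed to destroy it.

\begin{defn}
The {\em distortion} of an isomorphism $T$ between Banach spaces is $\|T\|\,\|T^{-1}\|$. The {\em Banach--Mazur distance} $d(X,Y)$ is the infimum of the distortions of all isomorphisms from $X$ onto $Y$.
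\end{defn}

Amir \cite{Am} and Cambern \cite{Ca1} proved that compact spaces $K$ and $L$ with $d(C(K),C(L))<2$ are homeomorphic. Amir asked whether $2$ can be replaced by $3$. This is so for countable compact spaces (Gordon \cite{Go}), but Cohen \cite{Co} found nonhomeomorphic spaces joined by an isomorphism of distortion $2$, and all such pairs were described in \cite{CC}. At the other extreme, Milutin's theorem \cite{Mi} says that $C(K)$ and $C(L)$ are isomorphic whenever $K$ and $L$ are uncountable and metrizable. So dimension is lost somewhere on the way.

\medskip

For countable compact spaces many distances are now known exactly (see \cite{CG}, \cite{MP} and \cite{GP}). Much less is known in the uncountable case. Korpalski and Plebanek \cite{KP} recently proved that $d(C(K),C(L))\ge 3+2\sqrt2$ if $K$ is zero-dimensional and has no isolated points and $L$ is a compactification of $\mathbb N$. Their argument depends on the isolated points of $L$. They single out the interval and the Cantor set $\Delta$ as the most interesting pair. For it, Pe{\l}czy\'nski \cite[p.~73]{Pe} mentioned the upper estimate $12$, which is regarded in \cite{KP} as unverified. We know of no recorded lower estimate for this pair beyond that of Amir and Cambern.

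There is a parallel theory for $L_1$-spaces. Following work of Benyamini \cite{Be}, Cambern \cite{Ca2} showed that two $\sigma$-finite $L_1$-spaces at distance less than $2$ are isometric. As far as we know, this constant has not been improved.

\bigskip

We consider the following two questions.
\begin{enumerate}
\item {\sc Dimension.} Can an isomorphism from $C(K)$ onto $C(L)$ with distortion slightly greater than $2$ change the dimension?
\item {\sc Measure type.} Is the constant $2$ optimal for $L_1$-spaces, as it is for spaces of continuous functions?
\end{enumerate}

\medskip

{\sc Dimension.}
It cannot. We prove that $\dim K=\dim L$ whenever $d(C(K),C(L))<3+2\sqrt2=5.828\ldots$ (Theorem~\ref{dim}). In the metrizable case each of the two spaces is even a countable union of closed pieces of the other (Theorem~\ref{pieces}). Thus a part of the statement proposed by Amir is true, with a constant well beyond $3$.

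\medskip

{\sc Measure type.}
It is not. Cambern's constant can be raised from $2$ to $3+2\sqrt2$ (Theorem~\ref{lone}).

\medskip

{\sc What is not determined.}
Both statements fail for every constant greater than $9$ (Examples~\ref{exC} and \ref{exL}). Hence the two optimal constants lie in $[3+2\sqrt2,9]$. We do not find their exact values, and we do not decide Pe{\l}czy\'nski's estimate.

\medskip

{\sc The method.}
The usual proofs for small distortion match a point with a dominant atom of a representing measure. Here no such atom need exist. We compose the variations of the representing measures of $T$ and $T^{-1}$ any number of times, and call two points equivalent when each one appears as an atom starting from the other. The main step is to show that every class has as many points in $K$ as in $L$ (Proposition~\ref{count}). To this end we attach a permutation to each path that leaves a class and returns to it. The signed sums over these paths satisfy a quadratic equation, whose branch point is $3-2\sqrt2$.

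\medskip

{\bf Notation.}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Compact spaces are Hausdorff and nonempty, and $\dim$ is the covering dimension, with values in $\{0,1,\dots,\infty\}$.

\smallskip

{\em Spaces and functions.} We write $K\sqcup L$ for the disjoint union, so that $C(K\sqcup L)=C(K)\oplus_\infty C(L)$. The indicator function of a set $B$ is $\one_B$.

\smallskip

{\em Measures.} We identify $C(Z)^*$ with the regular Borel measures on $Z$. The variation of $\mu$ is $|\mu|$, and $\delta_z$ is the point mass at $z$.

\smallskip

{\em Kernels.} If $(v_z)_{z\in Z}$ is a bounded family of measures on $Z$ depending measurably on $z$, its iterates are given by $v^0_z:=\delta_z$ and $v^{n+1}_z(B):=\int v^n_c(B)\,dv_z(c)$.

\section{Main results I: Dimension}

Our first result needs no metrizability assumption.

\begin{thm}\label{dim}
Let $K$ and $L$ be compact spaces with $d(C(K),C(L))<3+2\sqrt2$. Then $\dim K=\dim L$.
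\end{thm}

It will be derived from the following more precise statement. Both are proved in Section~\ref{proofsC}.

\begin{thm}\label{pieces}
Let $K$ and $L$ be compact metrizable spaces with $d(C(K),C(L))<3+2\sqrt2$. Then there are closed sets $K_j\subset K$ and $L_j\subset L$, $j\in\mathbb N$, such that
\[K=\bigcup_j K_j,\qquad L=\bigcup_j L_j,\]
and $K_j$ is homeomorphic to $L_j$ for every $j$.
\end{thm}

\begin{cor}
The distance between any two of the spaces
\[C(\Delta),\ C[0,1],\ C([0,1]^2),\ C([0,1]^3),\ \dots,\ C([0,1]^{\mathbb N})\]
is at least $3+2\sqrt2$.
\end{cor}

\begin{rem}
Theorem~\ref{pieces} also separates spaces of equal dimension. By Baire's theorem, if $K$ contains an arc, then so does some $K_j$, and hence so does $L$. The same bound therefore holds for the interval and the pseudo-arc.
\end{rem}

\begin{rem}
For every compact metrizable $K$ we have $d(C(K\sqcup\Delta),C(\Delta))\le9$ (Example~\ref{exC}). So no restriction on dimension survives at distance $9$.
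\end{rem}

\section{Main results II: Measure type}

For $L_1$-spaces the whole isometric structure is preserved (see Section~\ref{proofsL} for the proof).

\begin{thm}\label{lone}
Let $\mu$ and $\nu$ be $\sigma$-finite measures with $d(L_1(\mu),L_1(\nu))<3+2\sqrt2$. Then $L_1(\mu)$ and $L_1(\nu)$ are isometrically isomorphic.
\end{thm}

\begin{rem}
Together with Example~\ref{exL}, this gives
\[3+2\sqrt2\le d\bigl(\K\oplus_1L_1[0,1],\,L_1[0,1]\bigr)\le 9.\]
\end{rem}

\section{The preorder of an involution}\label{order}

In this section and the next, $K$ and $L$ are compact metrizable spaces and $Z:=K\sqcup L$. We fix an operator $U$ on $C(Z)$ and a number $r$ such that
\begin{equation}\label{U}
U^2=I,\qquad U(C(K))=C(L),\qquad \|U\|\le r.
\end{equation}
An isomorphism $T:C(K)\ra C(L)$ of distortion $r^2$ provides such an operator: scale $T$ so that $\|T\|=\|T^{-1}\|=r$, and put $U(f,g):=(T^{-1}g,Tf)$.

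Let $u_z:=U^*\delta_z$ and $v_z:=|u_z|$. These measures live on $L$ when $z\in K$, and on $K$ when $z\in L$. The map $z\mapsto u_z$ is weak$^*$ continuous. Since $Z$ is metrizable, $(u_z)$ and $(v_z)$ are Borel kernels, and $du_z=\theta(z,\cdot)\,dv_z$ for a Borel function $\theta$ on $Z\times Z$ of modulus $1$. By the monotone class theorem, the identity $U^2=I$ gives
\begin{equation}\label{inv}
\int\!\!\int f(c)\,du_b(c)\,du_a(b)=f(a)
\end{equation}
for every bounded Borel function $f$ and every $a\in Z$.

For $a\in Z$ and $n\ge1$, let $P^n_a$ be the measure on $Z^n$ given by
\[dP^n_a(z_1,\dots,z_n):=du_a(z_1)\,du_{z_1}(z_2)\cdots du_{z_{n-1}}(z_n).\]
We call the elements of $Z^n$ {\em paths}, and put $z_0:=a$. The variation $|P^n_a|$ is obtained by writing $v$ in place of $u$. It has mass at most $r^n$, and its last marginal is $v^n_a$. ``Almost every path'' will refer to $|P^n_a|$.

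From \eqref{inv} we get the following {\em cancellation rule}. If $1\le i<n$ and a bounded Borel function on $Z^n$ does not depend on $z_i$, then its integral against $P^n_a$ is computed by setting $z_{i+1}=z_{i-1}$ and integrating the remaining $n-2$ variables against $P^{n-2}_a$. (For $n=2$ no integration is left.)

\begin{defn}
For $a,b\in Z$ we write $a\preceq b$ if $v^n_b(\{a\})>0$ for some $n\ge0$.
\end{defn}

\begin{lem}\label{pre}
The relation $\preceq$ is Borel, reflexive and transitive, and $\{a:a\preceq b\}$ is countable for each $b$. Moreover, if $a\not\preceq b$, then $a\not\preceq c$ for $v_b$-almost every $c$.
\end{lem}

\begin{proof}
The diagonal of $Z\times Z$ is a Borel set, so $(a,b)\mapsto v^n_b(\{a\})$ is a Borel function. Reflexivity comes from $n=0$, and transitivity from
\[v^{m+n}_c(\{a\})\ge v^m_c(\{b\})\,v^n_b(\{a\}).\]
A finite measure has only countably many atoms, which gives the countability. Finally, if $a\not\preceq b$, then $\int v^n_c(\{a\})\,dv_b(c)=v^{n+1}_b(\{a\})=0$ for every $n$.
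\end{proof}

We say that $a$ and $b$ are {\em equivalent} if $a\preceq b$ and $b\preceq a$. The equivalence classes, which are countable, will simply be called {\em classes}.

\begin{defn}
A sequence $\mathbf z=(z_1,\dots,z_m)$ in $Z$ is {\em admissible} if $z_i\preceq z_k$ implies $z_i\preceq z_j$ whenever $i<j<k$. The {\em sign} of an arbitrary sequence is
\[s(\mathbf z):=(-1)^{\card\{(i,j)\,:\,i<j,\ z_i\preceq z_j\}},\]
and the empty sequence has sign $1$. We write $\mathbf z^{(i)}$ for $\mathbf z$ with its $i$-th term deleted.
\end{defn}

Almost every path is admissible. Indeed, by Lemma~\ref{pre}, if $i<j$ and $z_1,\dots,z_j$ are fixed with $z_i\not\preceq z_j$, then $z_i\not\preceq z_{j+1}$ for $v_{z_j}$-almost every $z_{j+1}$.

The next lemma is a form of the classical expansion of the sign of a permutation as a Pfaffian.

\begin{lem}\label{sign}
If $m$ is odd and $\mathbf z=(z_1,\dots,z_m)$ is admissible, then
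\[s(\mathbf z)=\sum_{i=1}^m(-1)^{i-1}s(\mathbf z^{(i)}).\]
\end{lem}

\begin{proof}
Let $e(i):=\max\{k\ge i:z_i\preceq z_k\}$, and take $i<j$. If $z_i\preceq z_j$, then $e(j)\le e(i)$ by transitivity. If $z_i\not\preceq z_j$, then $e(i)<j\le e(j)$ by admissibility.

List the indices by increasing value of $e$, and in decreasing order when the values are equal. Let $\pi(i)$ be the place of $i$ in this list. Then, for $i<j$, we have $z_i\preceq z_j$ if and only if $\pi(i)>\pi(j)$. Thus $s(\mathbf z)$ is the sign of the permutation $\pi$.

If $c:=\card\{j<i:\pi(j)<\pi(i)\}$, the number of inversions involving $i$ is $(i-1-c)+(\pi(i)-1-c)$. Hence
\[(-1)^{i-1}s(\mathbf z^{(i)})=(-1)^{\pi(i)-1}s(\mathbf z).\]
Since $m$ is odd, $\sum_i(-1)^{\pi(i)-1}=1$.
\end{proof}

\section{The bound $3+2\sqrt2$ for the classes}\label{classes}

Fix a class $\A$ and a point $a_0\in\A$, and put
\[N:=\{z\in Z:a_0\preceq z\}\setminus\A .\]
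Notice that $z\not\preceq a$ whenever $z\in N$ and $a\in\A$.

Let $\ell_\infty(\A)$ be the space of bounded complex functions on $\A$, which we extend by $0$ to $Z$. We define operators $R_n$ on this space by $R_0:=I$ and, for $n\ge1$,
\[(R_n\xi)(a):=\int s(z_1,\dots,z_{n-1})\prod_{j=1}^{n-1}\one_N(z_j)\ \xi(z_n)\,dP^n_a\qquad(a\in\A).\]
Clearly $\|R_n\|\le r^n$. Since paths alternate between $K$ and $L$, the subspaces $\ell_\infty(\A\cap K)$ and $\ell_\infty(\A\cap L)$ are invariant under $R_n$ for even $n$, and each is mapped into the other for odd $n$.

\begin{lem}\label{rec}
For every even $n\ge2$,
\[R_n=R_{n-2}+\sum_{i=1}^{n-1}(-1)^iR_iR_{n-i}.\]
\end{lem}

\begin{proof}
Fix $\xi$ and $a$, put $m:=n-1$, and write $\mathbf z:=(z_1,\dots,z_m)$. For $1\le i\le m$ let
\[F_i:=s(\mathbf z^{(i)})\prod_{\substack{1\le j\le m\\ j\ne i}}\one_N(z_j)\ \xi(z_n).\]
This function does not depend on $z_i$. By Lemma~\ref{sign},
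\[(R_n\xi)(a)=\sum_{i=1}^m(-1)^{i-1}\int\one_N(z_i)F_i\,dP^n_a .\]
Where $F_i\ne0$ we have $a_0\preceq z_{i+1}$. By Lemma~\ref{pre}, almost every such path satisfies $a_0\preceq z_i$, so that $\one_N(z_i)=1-\one_{\A}(z_i)$. Therefore
\begin{equation}\label{split}
(R_n\xi)(a)=\sum_{i=1}^m(-1)^{i-1}\int F_i\,dP^n_a+\sum_{i=1}^m(-1)^{i}\int\one_{\A}(z_i)F_i\,dP^n_a .
\end{equation}

We begin with the second sum. Consider an admissible path with $z_i\in\A$ and $F_i\neq0$. If $1\le j<i<k\le m$, then $z_j\in N$, so $z_j\not\preceq z_i$ and hence $z_j\not\preceq z_k$. It follows that
\[s(\mathbf z^{(i)})=s(z_1,\dots,z_{i-1})\,s(z_{i+1},\dots,z_m).\]
Integrating first over $z_{i+1},\dots,z_n$, we obtain
\[\int\one_{\A}(z_i)F_i\,dP^n_a=(R_iR_{n-i}\xi)(a).\]

It remains to show that the first sum in \eqref{split} equals $(R_{n-2}\xi)(a)$. For $n=2$ this is \eqref{inv}, so let $n\ge4$. We apply the cancellation rule to each $F_i$.

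For $i=1$ the rule sets $z_2=a\notin N$, and the integral vanishes. For $i=m$ it sets $z_n=z_{m-1}$. Since $\xi=0$ on $N$, this integral vanishes too.

For $1<i<m$ the rule sets $z_{i+1}=z_{i-1}$, and the remaining variables are $z_n$ and
\[\mathbf w:=(z_1,\dots,z_{i-1},z_{i+2},\dots,z_m),\]
a sequence of odd length $m-2$. Now $\mathbf z^{(i)}$ is the sequence $\mathbf w$ with its $(i-1)$-th term written twice. The two copies contribute a factor $-1$ as a pair, and they contribute equal factors with any other term. Hence $s(\mathbf z^{(i)})=-s(\mathbf w^{(i-1)})$. Putting $k=i-1$, we see that the first sum in \eqref{split} is
\[\int\sum_{k=1}^{m-2}(-1)^{k-1}s(\mathbf w^{(k)})\prod_{j=1}^{m-2}\one_N(w_j)\ \xi(w_{m-1})\,dP^{n-2}_a(w_1,\dots,w_{m-1}).\]
By Lemma~\ref{sign} this is $(R_{n-2}\xi)(a)$.
\end{proof}

\begin{prop}\label{count}
If $r^2<3+2\sqrt2$, then $\card(\A\cap K)=\card(\A\cap L)$ for every class $\A$.
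\end{prop}

\begin{proof}
The series
\[E(t):=\sum_{k\ge1}R_{2k}t^k,\qquad O(t):=\sum_{k\ge0}R_{2k+1}t^k\]
converge in the disc $D:=\{t\in\mathbb C:|t|<r^{-2}\}$. Lemma~\ref{rec} says that $E=t(I+E)+E^2-tO^2$, that is,
\begin{equation}\label{quad}
E(t)^2-(1-t)E(t)+tI=tO(t)^2 .
\end{equation}
Near $t=0$ the scalar equation $x^2-(1-t)x+t=0$ has the analytic roots
\[x_\pm(t):=\frac{1-t\pm\sqrt{t^2-6t+1}}{2},\qquad x_-(0)=0,\quad x_+(0)=1 .\]
Its discriminant has a simple zero at $t_0:=3-2\sqrt2=(3+2\sqrt2)^{-1}$, and by hypothesis $t_0\in D$.

Let $p:=\card(\A\cap K)$ and $q:=\card(\A\cap L)$. By symmetry it is enough to exclude $p>q$. In that case $q$ is finite, because $\A$ is countable. We restrict \eqref{quad} to $\ell_\infty(\A\cap K)$. There $O(t)^2$ has rank at most $q$, since it factors through $\ell_\infty(\A\cap L)$.

\begin{itemize}
\item {\em Case 1. $p$ is finite.} The right-hand side of \eqref{quad} is a singular $p\times p$ matrix. So, near $0$,
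\[\det\bigl(E(t)-x_-(t)I\bigr)\,\det\bigl(E(t)-x_+(t)I\bigr)=0 .\]
As $E(0)=0$, the second factor is nonzero near $0$. Thus the first one vanishes identically there. We continue this identity along a loop in $D$ which starts at $0$ and winds once around $t_0$ and not around the other zero of the discriminant. The function $E$ is unchanged, while $x_-$ becomes $x_+$. Hence the second factor also vanishes near $0$, a contradiction.

\item {\em Case 2. $p$ is infinite.} We pass to the quotient of the algebra of operators on $\ell_\infty(\A\cap K)$ by the compact operators, which is a nonzero unital Banach algebra. The image $\overline E$ of $E$ satisfies
\[\overline E=t+t\overline E+\overline E^{\,2},\qquad \overline E(0)=0 .\]
These conditions determine the Taylor coefficients of $\overline E$ recursively, so $\overline E(t)$ is $x_-(t)$ times the unit for small $t$. Therefore $x_-$ extends analytically to $D$. Then $t^2-6t+1$ is the square of an analytic function on $D$, which is impossible because $t_0$ is a simple zero.\qedhere
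\end{itemize}
\end{proof}

\begin{rem}
The coefficients of $x_-(t)=t+2t^2+6t^3+22t^4+\cdots$ are the large Schr\"oder numbers, and $3+2\sqrt2$ is their rate of growth. In \cite{KP} the same constant arises differently, as the minimum of $2/(1-x)+1/x$ on $(0,1)$.
\end{rem}

\section{Dimension: Proofs}\label{proofsC}

We keep the notation of Section~\ref{order}, and first show that the preorder is covered by countably many continuous maps. Obtaining a continuous map from a dominant atom is a familiar device (compare \cite{Am} and \cite{Ca1}, and see \cite{AF} for almost disjointness preserving operators). In our setting the atom must first be made dominant by weighting the paths.

\begin{lem}\label{graphs}
There is a countable family $\mathcal G$ of compact subsets of $Z\times Z$ with the following properties.
\begin{enumerate}
\item For $G\in\mathcal G$ and $b\in Z$, there is at most one $a$ with $(a,b)\in G$.
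\item If $a\preceq b$ and $a\ne b$, then $(a,b)\in G$ for some $G\in\mathcal G$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge1$, $\varphi\in C(Z^n)$ and $b\in Z$, let $w^\varphi_b$ be the last marginal of the measure $\varphi P^n_b$. Integrating the last variable of a continuous function on $Z^k$ against $u_{z_{k-1}}$ gives a continuous function. (This is clear for products of functions of one variable, and follows in general by density.) Hence $b\mapsto w^\varphi_b$ is weak$^*$ continuous. As the norm is weak$^*$ lower semicontinuous, the set
\[G_\varphi:=\left\{(a,b):\|w^\varphi_b-\delta_a\|\le\tfrac12\right\}\]
is compact. It satisfies (1), because distinct point masses are at distance $2$. Let $\mathcal G$ consist of the sets $G_\varphi$, where $n\ge1$ and $\varphi$ runs through a countable dense subset of $C(Z^n)$.

Suppose that $a\preceq b$ and $a\ne b$. Then $\alpha:=v^n_b(\{a\})>0$ for some $n\ge1$. Take a bounded Borel function $\psi$ such that
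\[\psi P^n_b=\alpha^{-1}\one_{\{z_n=a\}}|P^n_b| .\]
The last marginal of this measure is $\delta_a$. Our dense subset contains a function $\varphi$ with $\int|\varphi-\psi|\,d|P^n_b|<1/2$, and then $(a,b)\in G_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pieces}]
Choose $U$ as in \eqref{U} with $r^2<3+2\sqrt2$. For $G,G'\in\mathcal G$, the set
\[\{(x,y)\in K\times L:(x,y)\in G,\ (y,x)\in G'\}\]
is compact, and both coordinate projections are injective on it. So its two projections are homeomorphic closed subsets of $K$ and $L$. We enumerate these pairs of sets as $(K_j,L_j)$.

By Proposition~\ref{count}, each point of $K$ is equivalent to a point of $L$, and conversely. By Lemma~\ref{graphs}, each equivalent pair $(x,y)\in K\times L$ belongs to one of the sets above. Thus the $K_j$ cover $K$ and the $L_j$ cover $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
We use three facts of dimension theory (see \cite{En}).
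\begin{enumerate}
\item The dimension of a compact metrizable space is the supremum of the dimensions of the members of any countable closed cover.
\item The limit of an inverse sequence of compact spaces of dimension at most $n$ has dimension at most $n$.
\item If $L$ is compact and $\dim L\le n$, then every continuous map from $L$ to a compact metrizable space factors through a continuous surjection of $L$ onto a compact metrizable space of dimension at most $n$ (Marde\v{s}i\'c \cite{Mar}).
\end{enumerate}
For metrizable $K$ and $L$ the result follows from Theorem~\ref{pieces} and (1).

In the general case, let $T:C(K)\ra C(L)$ be an isomorphism of distortion less than $3+2\sqrt2$. By symmetry it suffices to show that $\dim L\le n$ implies $\dim K\le n$. Take a finite open cover of $K$ and a partition of unity $f_1,\dots,f_k$ subordinate to it.

Using (3), we choose inductively increasing sequences of separable, closed, unital, self-adjoint subalgebras $A_j\subset C(K)$ and $B_j\subset C(L)$ such that
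\[f_1,\dots,f_k\in A_1,\qquad TA_j\subset B_j,\qquad T^{-1}B_j\subset A_{j+1},\]
and the spectrum of each $B_j$ has dimension at most $n$. The closures of $\bigcup_jA_j$ and $\bigcup_jB_j$ are of the form $C(K')$ and $C(L')$, where $K'$ and $L'$ are metrizable quotients of $K$ and $L$. By (2), $\dim L'\le n$. Since $T$ maps $C(K')$ onto $C(L')$, the metrizable case gives $\dim K'\le n$.

The cozero sets of $f_1,\dots,f_k$ cover $K'$. This cover has a finite open refinement in which no point belongs to more than $n+1$ sets. Its preimage in $K$ has the same property and refines the given cover. Hence $\dim K\le n$.
\end{proof}

\section{Measure type: Proofs}\label{proofsL}

We recall Maharam's theorem \cite{Mah}. Up to null sets, a finite measure space splits uniquely into its atomic part and countably many parts $\Omega_\kappa$ of positive measure, indexed by distinct infinite cardinals $\kappa$, such that the normalized measure algebra of $\Omega_\kappa$ is isomorphic to that of $[0,1]^\kappa$. We call these cardinals the {\em types} of the measure. A subset of $\Omega_\kappa$ of positive measure has $\kappa$ as its only type. The $L_1$-space is determined up to isometry by the set of types and the number of atoms.

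\begin{proof}[Proof of Theorem~\ref{lone}]
After a change of density we may assume that $\mu$ and $\nu$ are finite. Let $(\Omega,m)$ be the disjoint union of the two measure spaces $\Omega^\mu$ and $\Omega^\nu$, and let $\Omega_\kappa$ be its parts. As in Section~\ref{order}, the hypothesis gives an operator $V$ on $L_1(m)$ which exchanges $L_1(\mu)$ and $L_1(\nu)$ and satisfies $V^2=I$ and $\|V\|^2<3+2\sqrt2$. Let $W$ be its linear modulus \cite{CK}. This is a bounded positive operator on $L_1(m)$ with $|Vg|\le W|g|$ for all $g$. Consequently $|V^*f|\le W^*|f|$ for all $f\in L_\infty(m)$.

\smallskip

For each type $\tau$ we fix a uniformly distributed function $\eta_\tau:\Omega_\tau\ra[0,1]$. Next let $\kappa<\tau$ be two types. The space $L_1(\Omega_\kappa)$ has a dense subset of cardinality $\kappa$, and each integrable function on $[0,1]^\tau$ depends on countably many coordinates. So there is a coordinate on which none of the functions
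\[(W^ng)|_{\Omega_\tau}\qquad(g\in L_1(\Omega_\kappa),\ n\ge0)\]
depends. We denote this coordinate by $\eta_{\kappa,\tau}:\Omega_\tau\ra[0,1]$. By independence and duality, for $h\in C[0,1]$ and $n\ge0$ we have
\begin{equation}\label{indep}
(W^*)^n\bigl(\one_{\Omega_\tau}\,h\circ\eta_{\kappa,\tau}\bigr)=\Bigl(\int_0^1h\Bigr)(W^*)^n\one_{\Omega_\tau}\quad\text{on }\Omega_\kappa .
\end{equation}

Let $A$ be a separable, closed, unital, self-adjoint subalgebra of $L_\infty(m)$ which is invariant under $V^*$ and $W^*$ and contains the following countably many functions: the indicators of $\Omega^\mu$, of the atoms and of the sets $\Omega_\tau$, and all $\eta_\tau$ and $\eta_{\kappa,\tau}$, extended by $0$. Then $A=C(Z)$, where $Z=K\sqcup L$ is compact and metrizable, and $K$ and $L$ correspond to $\Omega^\mu$ and $\Omega^\nu$. The operator $U:=V^*|_A$ satisfies \eqref{U} with $r=\|V\|$. We consider its preorder $\preceq$.

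Integration against $m$ defines a measure $m'$ on $Z$ with full support. Each $\Omega_\tau$ corresponds to a clopen set $Z_\tau$. On this set $m'$ has no atoms, because $\eta_\tau$ is uniformly distributed. The atoms of $m$ correspond to isolated points of $Z$ of positive mass, and we let $Z_0$ be the set of these points. The complement $H$ of $Z_0\cup\bigcup_\tau Z_\tau$ is $m'$-null.

\begin{claim}\label{same}
Let $\kappa$ be $0$ or a type. For $m'$-almost every $b\in Z_\kappa$, the class of $b$ is contained in $Z_\kappa$.
\end{claim}

To prove the claim, define a positive kernel on $Z$ by $\int f\,d\rho_z:=(W^*f)(z)$. Then $v_z\le\rho_z$, and so $v^n_z\le\rho^n_z$ for all $n$. For $f\in A$ we have
\[\int\!\!\int f\,d\rho_z\,dm'(z)=\int f\cdot W\one_\Omega\,dm .\]
Hence the measure $\int\rho_z\,dm'(z)$ is absolutely continuous with respect to $m'$. By induction on $n$, every $m'$-null Borel set $B$ satisfies
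\begin{equation}\label{null}
\rho^n_b(B)=0\quad\text{for all $n$ and $m'$-almost every }b .
\end{equation}

Suppose that $b\in Z_\kappa$ and $a\in Z_\tau$ with $\kappa<\tau$. We check that $a\not\preceq b$. If $\kappa=0$, then $b$ has positive mass and $\{a\}$ is null, so this follows from \eqref{null}. If $\kappa$ is a type, then both sides of \eqref{indep} belong to $A$, and they agree at every point of $Z_\kappa$. Thus $\eta_{\kappa,\tau}$ carries the restriction of $\rho^n_b$ to $Z_\tau$ to a multiple of Lebesgue measure. In particular $\rho^n_b(\{a\})=0$ for all $n$.

It follows that equivalent points outside $H$ lie in the same set $Z_\kappa$. By \eqref{null} with $B=H$, almost every $b$ is equivalent to no point of $H$. This proves Claim~\ref{same}.

\smallskip

Every point of $Z_0$ has positive mass, so $Z_0$ is a union of classes. By Proposition~\ref{count}, $\card(Z_0\cap K)=\card(Z_0\cap L)$. That is, $\mu$ and $\nu$ have the same number of atoms.

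Now let $\tau$ be a type of $\mu$. Then $Z_\tau\cap K$ has positive measure, so it contains a point whose class lies in $Z_\tau$. By Proposition~\ref{count} this class meets $L$. Hence the clopen set $Z_\tau\cap L$ is nonempty, and $\tau$ is a type of $\nu$. By symmetry $\mu$ and $\nu$ have the same types, and the two spaces are isometric.
\end{proof}

\section{The bound $9$: Examples}

Both examples are explicit forms of Pe{\l}czy\'nski's decomposition method. It is noted in \cite{KP} that this method gives the same bound for $L_\infty[0,1]\oplus_\infty\ell_\infty$ and $L_\infty[0,1]$.

\begin{ex}\label{exC}
{\em An isomorphism of distortion at most $9$ which changes the dimension arbitrarily.}

\medskip

Let $K$ be compact and metrizable. By Milutin's lemma (\cite{Mi}, \cite{Pe}), there are a continuous surjection $\phi:\Delta\ra K$ and a norm one operator $M:C(\Delta)\ra C(K)$ with $M(f\circ\phi)=f$ for all $f\in C(K)$. Then $Qg:=(Mg)\circ\phi$ defines a norm one projection on $C(\Delta)$.

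Let $X$ be the space of convergent sequences in $C(\Delta)$ with the supremum norm. It is isometric to $C(\Delta)$, since the product of $\Delta$ and a convergent sequence with its limit is homeomorphic to $\Delta$. We define $T:C(K)\oplus_\infty X\ra X$ by $T(f,(g_n)):=(h_n)$, where
\[h_1:=g_1-Qg_1+f\circ\phi,\qquad h_n:=g_n-Qg_n+Qg_{n-1}\quad(n\ge2).\]
Applying $Q$ and $I-Q$ to these equations, we see that $T$ is invertible, with inverse given by
\[f=Mh_1,\qquad g_n=h_n-Qh_n+Qh_{n+1}.\]
Both operators have norm at most $3$. Hence $d(C(K\sqcup\Delta),C(\Delta))\le9$, although $\dim(K\sqcup\Delta)=\dim K$ and $\dim\Delta=0$.
\end{ex}

\begin{ex}\label{exL}
{\em An isomorphism of distortion at most $9$ which removes an atom.}

\medskip

Let $X$ be the $\ell_1$-sum of countably many copies of $L_1[0,1]$, which is isometric to $L_1[0,1]$. Let $Qg$ be the constant function with value $\int_0^1g$. We define $T:\K\oplus_1X\ra X$ by $T(\alpha,(g_n)):=(h_n)$, where
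\[h_1:=g_1-Qg_1+\alpha,\qquad h_n:=g_n-Qg_n+Qg_{n-1}\quad(n\ge2).\]
The inverse is given by $\alpha=\int_0^1h_1$ and $g_n=h_n-Qh_n+Qh_{n+1}$. Again both operators have norm at most $3$. The two spaces are not isometric, since the unit ball of the first has extreme points and that of the second has none.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Am} D. Amir, {\em On isomorphisms of continuous function spaces}. Israel J. Math. {\bf 3} (1965), 205--210.

\bibitem{AF} J. Araujo and J. J. Font, {\em Stability and instability of weighted composition operators}. arXiv:0801.2477.

\bibitem{Be} Y. Benyamini, {\em Near isometries in the class of $L^1$-preduals}. Israel J. Math. {\bf 20} (1975), 275--281.

\bibitem{Ca1} M. Cambern, {\em On isomorphisms with small bound}. Proc. Amer. Math. Soc. {\bf 18} (1967), 1062--1066.

\bibitem{Ca2} M. Cambern, {\em On $L^1$ isomorphisms}. Proc. Amer. Math. Soc. {\bf 78} (1980), 227--228.

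\bibitem{CG} L. Candido and E. M. Galego, {\em How far is $C(\omega)$ from the other $C(K)$ spaces?} Studia Math. {\bf 217} (2013), 123--138.

\bibitem{CK} R. V. Chacon and U. Krengel, {\em Linear modulus of a linear operator}. Proc. Amer. Math. Soc. {\bf 15} (1964), 553--559.

\bibitem{Co} H. B. Cohen, {\em A bound-two isomorphism between $C(X)$ Banach spaces}. Proc. Amer. Math. Soc. {\bf 50} (1975), 215--217.

\bibitem{CC} H. B. Cohen and C.-H. Chu, {\em Topological conditions for bound-2 isomorphisms of $C(X)$}. Studia Math. {\bf 113} (1995), 1--24.

\bibitem{En} R. Engelking, {\em Theory of dimensions, finite and infinite}. Heldermann, Lemgo, 1995.

\bibitem{GP} A. Gergont and {\L}. Piasecki, {\em Banach--Mazur distances between spaces $C(K)$ and $c$}. arXiv:2612.33264.

\bibitem{Go} Y. Gordon, {\em On the distance coefficient between isomorphic function spaces}. Israel J. Math. {\bf 8} (1970), 391--397.

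\bibitem{KP} M. Korpalski and G. Plebanek, {\em How many miles from $L_\infty$ to $\ell_\infty$?} arXiv:2511.12672.

\bibitem{Mah} D. Maharam, {\em On homogeneous measure algebras}. Proc. Nat. Acad. Sci. U.S.A. {\bf 28} (1942), 108--111.

\bibitem{MP} M. Malec and {\L}. Piasecki, {\em The Banach--Mazur distance between $C([1,\omega^n])$ and $C([1,\omega])$}. Studia Math. {\bf 285} (2025), 91--104.

\bibitem{Mar} S. Marde\v{s}i\'c, {\em On covering dimension and inverse limits of compact spaces}. Illinois J. Math. {\bf 4} (1960), 278--291.

\bibitem{Mi} A. A. Milutin, {\em Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum} (Russian). Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. {\bf 2} (1966), 150--156.

\bibitem{Pe} A. Pe{\l}czy\'nski, {\em Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}. Dissertationes Math. {\bf 58} (1968), 1--92.

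\end{thebibliography}

\end{document}
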